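\documentclass[12pt]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\proj}{{\mathbb P}}
\newcommand{\CH}{{\rm CH}}
\newcommand{\ord}{{\rm ord}}

\begin{document}

\title[]{Higher Chow cycles, cyclic cubic fourfolds and three planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ma and Sato constructed $(2,1)$- and $(4,1)$-cycles on the Fano varieties of lines
on cyclic cubic fourfolds, and proved that their indecomposable parts are non-torsion
for very general members. We give a short proof of this theorem which uses neither
$K3$ surfaces nor singular fourfolds nor regulators.
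We specialize to a smooth cubic fourfold in which a cubic cone breaks into three planes,
and read off the boundary of both cycles from a single equation.
As a supplement, we recover the nontriviality of their transcendental regulators.
\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}

Bloch's higher Chow group $\CH^p(X,1)$ of a smooth complex projective variety $X$ (\cite{Bl})
receives a product map from $\CH^{p-1}(X)\otimes_{\Z}\C^{\times}$.
The class of a cycle in the cokernel is its \textit{indecomposable part}.
Even for a cycle given by simple equations, it is often hard to see whether this class vanishes.
Following Collino's work on cubic fourfolds \cite{Co},
Ma and Sato \cite{MS} recently found the first explicit indecomposable cycles
on holomorphic symplectic fourfolds.
The aim of this paper is to give a simpler proof of their main theorem.

Let us describe their cycles. Consider the cubic fourfold
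\begin{equation}\label{eqn: cubic intro}
Y=Y_{F,t} \: \: : \: \: x_4^3 - F(x_0, \cdots, x_3) + x_5(x_0x_3-x_1x_2) + t x_0x_5^2 = 0.
\end{equation}
Here $F$ is a cubic form with $F(0,0,0,1)\ne 0$ which has one double zero and one simple zero
on each of the lines $x_0=x_i=0$, $i=1,2$, of $\proj^3$.
Let $U$ be the variety of such pairs $(F,t)$ for which $Y$ is smooth,
and let $X=F(Y)$ be the Fano variety of lines on $Y$.

The linear space $\Lambda_i=(x_0=x_i=0)\subset\proj^5$ cuts $Y$ in the cone $\hat{C}_i$
with vertex $p_0=[0,\cdots,0,1]$ over a cuspidal plane cubic $C_i\subset(x_5=0)$.
The two cubics meet at three points, which we label $p_+,p_-,p_\infty$ in any order.
Let $\phi_i$ be the rational functions on $C_i$ with
${\rm div}(\phi_1)=-{\rm div}(\phi_2)=p_+-p_-$ and $\phi_i(p_\infty)=1$.
The rulings of $\hat{C}_i$ form a curve $\Gamma_i\simeq C_i$ in $X$.
The lines meeting $\hat{C}_i$ form a divisor $D_i$ of $X$, and taking the point of intersection gives
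a rational map $D_i\dashrightarrow\hat{C}_i\dashrightarrow C_i$.
Pulling back $\phi_i$, one obtains the cycles
\begin{equation*}
\xi_2=(D_1,\phi_1)+(D_2,\phi_2), \qquad
\xi_4=(\Gamma_1,\phi_1)+(\Gamma_2,\phi_2)
\end{equation*}
in $\CH^2(X,1)$ and $\CH^4(X,1)$ respectively.

\begin{theorem}[\cite{MS} Theorem 1.1]\label{thm: main}
For very general $(F,t)\in U$, both $\xi_2$ and $\xi_4$ have non-torsion indecomposable part.
\end{theorem}

Our proof applies to every $(F,t)$ which lies on no proper subvariety of $U$ defined over $\Q$.

The proof in \cite{MS} lets $t\to0$, so that $Y$ acquires a cusp.
The singular Fano variety is resolved by the Hilbert square of a $K3$ surface (\cite{BHS}).
After taking a simultaneous resolution and analyzing the limit of $\xi_2$ along the exceptional divisor,
the problem is reduced to a theorem of Sato \cite{Sa} about that $K3$ surface.
Sato's theorem is proved in turn by a chain of further degenerations,
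which ends with an inhomogeneous hypergeometric equation for the regulator.
We need none of these steps.

We use instead the boundary map of the localization sequence.
This is a known tool: it was applied to products of elliptic curves by
Mildenhall \cite{Mi} and Spiess \cite{Sp}.
The work closest to ours is that of Sreekantan \cite{Sr} on $K3$ double planes,
where indecomposability is detected at the fibers in which a rational curve splits into two components.
What we add is the observation that the family \eqref{eqn: cubic intro} has a
\textit{smooth} specialization of this kind, at which the boundary is immediately visible.

The idea is as follows.
In suitable coordinates, $C_1$ is the curve
\begin{equation*}
(u-1)(u-\omega)(u-\omega^2)=az,
\end{equation*}
where $\omega$ is a primitive cube root of unity and $a$ is a parameter,
and $\phi_1$ is a constant multiple of $(u-1)/(u-\omega)$.
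At $a=0$ the cone $\hat{C}_1$ breaks into three planes.
The equation shows that $\phi_1$ acquires a zero along the first plane and a pole along the second.
Hence $\xi_2$ and $\xi_4$ have boundaries whose cohomology classes are nonzero and primitive.
This is impossible for a decomposable cycle, because the very general $X$ has Picard number $1$.
The main outside inputs are the theorem of Beauville--Donagi and the residue calculus of Griffiths,
which serve to compute this Picard number.

In \S \ref{sec: prelim} we collect standard facts.
In \S \ref{sec: family} we put $Y$ and the cycles in normal form.
Theorem \ref{thm: main} is proved in \S \ref{sec: proof}.
Ma and Sato also show that the transcendental regulators of $\xi_2$ and $\xi_4$ are non-torsion.
Although our proof of Theorem \ref{thm: main} does not pass through this statement,
we derive it from the same specialization in \S \ref{sec: regulator}.

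\section{Preliminaries}\label{sec: prelim}

This section contains what we need about lines on cubic fourfolds and about the boundary map.

\subsection{Fano varieties of lines}\label{ssec: Fano}

Let $Y\subset\proj^5$ be a smooth cubic fourfold,
$X\subset\mathbb{G}(1,5)$ be its Fano variety, $g$ be the Pl\"ucker class, and
$X \stackrel{\pi_X}{\longleftarrow}\mathbb{L}\stackrel{\pi_Y}{\longrightarrow} Y$
be the universal line.
By \cite{AK} and \cite{BD}, $X$ is a smooth simply-connected fourfold with $g^4=108$,
which varies in a smooth family with $Y$, and
\begin{equation}\label{eqn: BD}
\pi_{X\ast}\pi_Y^{\ast} \: : \: H^4(Y,\Q)\to H^2(X,\Q)
\end{equation}
is an isomorphism of Hodge structures up to Tate twist.

A point $x\in Y$ is an \textit{Eckardt point} if the tangent hyperplane section $Y\cap T_xY$
is a cone with vertex $x$. The following is well known (see \cite{CS} \S 2).

\begin{lemma}\label{lem: dimension}
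The lines on $Y$ through a point $x$ form a family of dimension $\leq 1$,
except at finitely many Eckardt points, where the dimension is $2$.
Hence the lines meeting a closed subset of $Y$ of dimension $d\geq1$ form a family of dimension $\leq d+1$.
\end{lemma}

\begin{proof}
The lines through $x$ lie in the threefold $Y\cap T_xY$, which is integral by the Lefschetz theorem.
So they form a family of dimension $\leq2$, with equality exactly when $x$ is an Eckardt point.
At such a point the second fundamental form, that is, the differential of the Gauss map, is zero.
Since the Gauss map of a smooth cubic is finite, this cannot happen along a curve.
\end{proof}

\subsection{Higher Chow cycles}\label{ssec: boundary}

For a smooth variety $X$ over a field $K$, the group $\CH^p(X,1)$ is the middle homology of the Gersten complex
\begin{equation*}
\bigoplus_{{\rm codim}\, Z=p-2}K_2(K(Z)) \longrightarrow
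\bigoplus_{{\rm codim}\, Z=p-1}K(Z)^{\times} \stackrel{{\rm div}}{\longrightarrow}
\bigoplus_{{\rm codim}\, Z=p}\Z ,
\end{equation*}
where $Z$ runs over the subvarieties of $X$ (see \cite{Mu}).
Cycles of the form $\sum_j(Z_j,\alpha_j)$ with constant functions $\alpha_j\in K^{\times}$
are called \textit{decomposable}.

Let $\mathcal{X}\to T$ be a smooth projective family over a smooth connected complex curve,
and let $K=\C(T)$ and $o\in T$.
The Gersten complex of $\mathcal{X}\times_T{\rm Spec}\,\mathcal{O}_{T,o}$ contains that of the fiber $X_o$
as a subcomplex, and the quotient is that of the generic fiber $X_K$.
The connecting homomorphism is the \textit{boundary map}
\begin{equation}\label{eqn: boundary}
\partial : \CH^p(X_K,1)\to\CH^{p-1}(X_o), \qquad
\sum_j(Z_j,f_j)\mapsto\sum_j\sum_A\ord_A(f_j)\,A.
\end{equation}
Here $A$ runs over the components of the fiber $\bar{Z}_{j,o}$ of the closure $\bar{Z}_j\subset\mathcal{X}$,
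and $\ord_A$ is the order of vanishing on $\bar{Z}_j$ (cf.~\cite{Sr} \S 3.2).
In particular,
\begin{equation}\label{eqn: boundary dec}
\partial(Z,\alpha)=\ord_o(\alpha)\,[\bar{Z}_o] \qquad \textrm{for} \; \; \alpha\in K^{\times}.
\end{equation}

\section{The cubic fourfolds and their cycles}\label{sec: family}

In this section we simplify the equation \eqref{eqn: cubic intro},
compute the Picard group of $X$, and write $\xi_2$ and $\xi_4$ by a common formula.

\subsection{A normal form}\label{ssec: normal form}

Let $(F,t)\in U$.
Take a linear form $\ell(x_0,\cdots,x_3)$ which vanishes at the two double zeros of $F$
and satisfies $\ell^3=F$ at $(0,0,0,1)$.
For suitable $a,b\neq0$, the form $\ell^2(\ell+ax_2+bx_1)$ agrees with $F$ on both lines $x_0=x_i=0$.
The union of these lines has ideal $(x_0,x_1x_2)$, so
\begin{equation}\label{eqn: F}
F=\ell^2(\ell+ax_2+bx_1)+x_1x_2L+x_0Q
\end{equation}
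with a linear form $L$ and a quadratic form $Q$ in $x_0,\cdots,x_3$.
Conversely, a general tuple $(\ell,L,Q,a,b,t)$ defines a point of $U$. In particular, $U$ is irreducible.
We put $x_3'=\ell$ and $x_5'=x_5+L$, and
\begin{equation}\label{eqn: q}
q=Q-x_3x_5-tx_5^2=(Q+x_3L-tL^2)+(2tL-x_3)x_5'-t(x_5')^2.
\end{equation}
We use $x_3',x_5'$ as coordinates in place of $x_3,x_5$, and drop the primes.
The descriptions of $p_0$ and $\Lambda_i$ are unchanged, and \eqref{eqn: cubic intro} becomes
\begin{equation}\label{eqn: normal form}
Y_{a,b,q} \: \: : \: \: x_4^3=x_3^2(x_3+ax_2+bx_1)+x_1x_2x_5+x_0\,q(x_0,x_1,x_2,x_3,x_5).
\end{equation}
By \eqref{eqn: q}, every quadratic form $q$ in which $x_5^2$ appears is obtained in this way.

We call $(a,b,q)$ \textit{generic} if $a$, $b$ and the coefficients of $q$ are algebraically independent over $\Q$.
Suppose that $(F,t)$ lies on no proper subvariety of $U$ defined over $\Q$.
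The resulting embedding $\Q(U)\hookrightarrow\C$ extends to the function field of the space of tuples.
In other words, $(F,t)$ comes from a tuple $(\ell,L,Q,a,b,t)$ with algebraically independent coefficients,
and then $(a,b,q)$ is generic.
Thus it is enough to prove Theorem \ref{thm: main} for generic $(a,b,q)$.

The function $x_4/x_3$ takes the three cube roots of unity as its values at $p_+,p_-,p_\infty$.
After multiplying $x_4$ by one of them, these values are $1,\omega,\omega^2$ in this order,
where $\omega$ is a primitive cube root of unity.
We write $\sigma$ for the automorphism $x_4\mapsto\omega x_4$.

From now on we allow $a$ and $b$ to be zero.

\begin{lemma}\label{lem: smooth}
If $(a,b,q)$ is generic, then both $Y_{a,b,q}$ and $Y_{0,b,q}$ are smooth.
\end{lemma}

\begin{proof}
Smoothness is an open condition defined over $\Q$, so one smooth example with $a=0$ suffices.
Take $a=b=0$ and $q=x_0^2+x_1^2+x_2^2+x_5^2$.
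A singular point satisfies $x_3=x_4=0$ and
\begin{gather*}
x_2x_5=-2x_0x_1, \quad x_1x_5=-2x_0x_2, \quad x_1x_2=-2x_0x_5, \\
3x_0^2+x_1^2+x_2^2+x_5^2=0.
\end{gather*}
If $x_1x_2x_5\neq0$, the first line gives $x_1^2=x_2^2=x_5^2=4x_0^2$.
Otherwise it shows that only one coordinate is nonzero.
Both cases contradict the second line.
\end{proof}

\subsection{The Picard group}\label{ssec: Picard}

The next statement is known for very general cyclic cubic fourfolds (\cite{ACT}, \cite{BCS}).
We check it directly for our family by the infinitesimal Noether--Lefschetz argument of \cite{CGGH}.

\begin{proposition}\label{prop: Picard}
If $(a,b,q)$ is generic, the Fano variety $X$ of $Y_{a,b,q}$ has ${\rm Pic}(X)=\Z g$.
\end{proposition}

\begin{proof}
We work over a small ball $B$ of parameters on which $ab\ne0$ and $Y=Y_{a,b,q}$ is smooth.
Let $w\in S=\C[x_0,x_1,x_2,x_3,x_5]$ be the right side of \eqref{eqn: normal form},
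and $J\subset S$ be the ideal generated by the derivatives $w_j=\partial w/\partial x_j$.
The derivatives of $w$ in the parameters span
$M=\langle x_1x_3^2,x_2x_3^2\rangle+x_0S_2$. We claim that
\begin{equation}\label{eqn: KS}
M+J_3=S_3.
\end{equation}
Modulo $x_0$ we have $w_0=q$, $w_5=x_1x_2$ and
\begin{equation*}
w_1=bx_3^2+x_2x_5, \quad w_2=ax_3^2+x_1x_5, \quad w_3=3x_3^2+2x_3(ax_2+bx_1).
\end{equation*}
So $M+J_3$ contains the multiples of $x_0$ and of $x_1x_2$.
Reading the following table from left to right, and using the symmetry $(x_1,a)\leftrightarrow(x_2,b)$ at each step,
we find all remaining monomials in $M+J_3$.
\begin{equation*}
\begin{array}{c|c|c|c|c|c|c|c|c}
x_3w_3 & x_1w_3 & x_1w_2 & x_3w_2 & x_5w_3 & x_5w_2 & x_1w_0 & x_3w_0 & x_5w_0 \\ \hline
x_3^3 & x_1^2x_3 & x_1^2x_5 & x_1x_3x_5 & x_3^2x_5 & x_1x_5^2 & x_1^3 & x_3x_5^2 & x_5^3
\end{array}
\end{equation*}
The last three columns use that $x_1^2,x_2^2,x_5^2$ appear in $q$,
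which holds because $Y$ is smooth at the corresponding coordinate points. This proves \eqref{eqn: KS}.

We recall Griffiths' theorem (\cite{Gr}, \cite{Vo} II, Chapter 6).
Let $f=x_4^3-w$, and let $\Omega$ be the standard generator of $H^0(K_{\proj^5}(6))$.
Then $\theta={\rm Res}(\Omega/f^2)$ spans $H^{3,1}(Y)$, and
$P\mapsto{\rm Res}(P\Omega/f^3)$ modulo $H^{3,1}(Y)$ identifies the degree $3$ part
\begin{equation*}
(S/J)_3\oplus x_4(S/J)_2
\end{equation*}
of the Jacobian ring of $f$ with $H^{2,2}_{{\rm prim}}(Y)$.
The two summands become the eigenspaces of $\sigma^{\ast}$ for $\omega$ and $\omega^2$,
so they are complex conjugate to each other.

Suppose that a flat rational primitive class $\lambda$ has type $(2,2)$ at all points of $B$.
Differentiating $(\lambda,\theta)=0$ and using \eqref{eqn: KS}, we see that $\lambda$ is orthogonal to the first summand.
Being real, it is also orthogonal to the second, and so $\lambda=0$.
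By Baire's theorem, $B$ therefore contains a generic point at which $H^4_{{\rm prim}}(Y,\Q)$ has no nonzero Hodge class.
There ${\rm Pic}(X)\simeq\Z$ by \eqref{eqn: BD},
and $g$ is a generator because $g^4=108$ is not divisible by a fourth power $>1$.
Any two generic points are conjugate under ${\rm Aut}(\C)$, and conjugation preserves the pair $({\rm Pic}(X),g)$.
\end{proof}

\subsection{The cycles}\label{ssec: cycles}

Let $p\in\{2,4\}$ and $\{i,j\}=\{1,2\}$.
We define a subvariety $\Sigma_i\subset\mathbb{G}(1,5)$, independent of the parameters,
and two rational functions
\begin{equation*}
u=x_4/x_3, \qquad z=x_j/x_3
\end{equation*}
on it as follows.
\begin{itemize}
\item For $p=4$, $\Sigma_i$ is the plane of lines in $\Lambda_i$ through $p_0$.
It has homogeneous coordinates $[x_j,x_3,x_4]$.
\item For $p=2$, $\Sigma_i$ is the Pl\"ucker hyperplane section $x_0\wedge x_i=0$.
It consists of the lines $l$ meeting $\Lambda_i$, and we evaluate $u,z$ at $l\cap\Lambda_i$.
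The map $l\mapsto l\cap\Lambda_i$ is regular where $l\not\subset\Lambda_i$.
\end{itemize}
For the Fano variety $X$ of a smooth $Y_{a,b,q}$, consider the scheme $V_i=X\cap\Sigma_i$.
For $p=4$ this is a plane cubic. For $p=2$ it is a divisor of class $g$,
since $X\not\subset\Sigma_i$ by Lemma \ref{lem: dimension}.
Restricting \eqref{eqn: normal form} to $\Lambda_i$ gives
\begin{equation}\label{eqn: key}
(u-1)(u-\omega)(u-\omega^2)=
\begin{cases}
az & \textrm{on} \; V_1, \\
bz & \textrm{on} \; V_2.
\end{cases}
\end{equation}

When $(a,b,q)$ is generic, $V_i$ is integral; for $p=2$ this follows from Proposition \ref{prop: Picard}.
Thus $V_i=\Gamma_i$ for $p=4$ and $V_i=D_i$ for $p=2$. In both cases
\begin{equation}\label{eqn: xi}
\xi_p=(V_1,\phi)+(V_2,\phi^{-1}), \qquad \phi=-\omega^2\,\frac{u-1}{u-\omega}.
\end{equation}
Indeed, $u$ is a coordinate on the normalization of $C_i$,
and $\phi$ takes the values $0,\infty,1$ at $p_+,p_-,p_\infty$.
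(That $\xi_2$ is a cocycle belongs to the construction in \cite{MS}.
It is also checked in Lemma \ref{lem: correspondence}.)

\section{Proof of indecomposability}\label{sec: proof}

Throughout this section we fix a generic $(a,b,q)$ and $p\in\{2,4\}$.
We keep $b$ and $q$ constant and move the first parameter to $0$.

\subsection{Three planes}\label{ssec: planes}

Let $X_0$ be the Fano variety of the smooth cubic fourfold $Y_0=Y_{0,b,q}$,
and put $V_{i,0}=X_0\cap\Sigma_i$.
The cone $Y_0\cap\Lambda_1$ is the union of the three planes $x_4=\omega^kx_3$, $k\in\Z/3$.

\begin{lemma}\label{lem: unit}
At a general point of each component of $V_{i,0}$,
the functions $u$ and $z$ on $\Sigma_i$ are regular and $z\neq0$.
\end{lemma}

\begin{proof}
For $p=4$, the plane cubic $V_{i,0}$ contains neither of the lines $x_3=0$ and $x_j=0$.
Let $p=2$. The set $Y_0\cap\Lambda_i\cap(x_jx_3=0)$ is a union of four lines.
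Each component of $V_{i,0}$ has dimension $3$, so its general member $l$ is disjoint from this set
by Lemma \ref{lem: dimension}.
Then $l\not\subset\Lambda_i$, because every line in $\Lambda_i$ meets the plane $x_3=0$,
and $x_jx_3\neq0$ at the point $l\cap\Lambda_i$.
\end{proof}

By \eqref{eqn: key} we have $u^3=1$ on $V_{1,0}$. Hence the cycle of this scheme decomposes as
\begin{equation*}
[V_{1,0}]=A_0+A_1+A_2,
\end{equation*}
where $A_k$ collects, with their multiplicities, the components on which $u=\omega^k$.
Clearly $\sigma(A_k)=A_{k+1}$.
We write $A_k=E_k$ when $p=2$ and $A_k=c_k$ when $p=4$.
Thus $E_0+E_1+E_2$ has class $g$,
while $c_k$ is the pencil of lines through $p_0$ in the $k$-th plane, so that $g\cdot c_k=1$.

\begin{lemma}\label{lem: nonzero}
The class of $A_0-A_1$ in $H^{2p-2}(X_0,\Q)$ is nonzero and has degree $0$ with respect to $g$.
\end{lemma}

\begin{proof}
The degree is $0$ because $\sigma$ preserves $g$.
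If the class were zero, then applying $\sigma$ would show that $A_0,A_1,A_2$ are all homologous.
For $p=2$ this gives $E_k\cdot c_0=E_0\cdot c_0$ for every $k$.
For $p=4$ it gives the same, as $E_k\cdot c_0=E_k\cdot c_k=E_0\cdot c_0$.
Summing over $k$, we would obtain $1=g\cdot c_0=3(E_0\cdot c_0)$, which is absurd.
\end{proof}

\subsection{The boundary}\label{ssec: compute}

Let $s$ be an indeterminate.
We choose an isomorphism of fields $\C\simeq\overline{\C(s)}$
which fixes $\omega$, $b$ and the coefficients of $q$, and sends $a$ to $s$.
It exists because $a$ is transcendental over $\Q(\omega,b,q)$,
and both fields are algebraically closed of the cardinality of the continuum.
By this standard device (cf.~\cite{Vi} Lemma 2.1),
the Fano variety $X$ of $Y_{a,b,q}$ is identified with that of $Y_{s,b,q}$ over $\overline{\C(s)}$.
The identification respects decomposable cycles, and by \eqref{eqn: xi} the cycle $\xi_p$ is defined over $\C(s)$.

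Let $K$ be any finite extension of $\C(s)$, let $T$ be the normalization of the $s$-line in $K$,
and let $o\in T$ be a point over $s=0$. We put $e=\ord_o(s)>0$.
After shrinking $T$ around $o$, the Fano varieties of $Y_{s,b,q}$ form a smooth projective family $\mathcal{X}\to T$,
whose fiber over $o$ is $X_0$.

\begin{proposition}\label{prop: boundary}
We have $\partial\xi_p=e(A_0-A_1)$ in $\CH^{p-1}(X_0)$.
\end{proposition}

\begin{proof}
The scheme $\mathcal{V}_i=\mathcal{X}\cap(\Sigma_i\times T)$ is a Cartier divisor
in $\mathcal{X}$ (for $p=2$) or in $\proj^2\times T$ (for $p=4$) which contains no fiber.
So it is flat over $T$, and is the closure of its integral generic fiber.

Let $A$ be a component of $V_{i,0}$ and $\mathcal{O}$ be the local ring of $\mathcal{V}_i$ along $A$.
By Lemma \ref{lem: unit} we have $u\in\mathcal{O}$ and $z\in\mathcal{O}^{\times}$.
If $i=2$, all three factors $u-\omega^k$ in \eqref{eqn: key} are units, so $\ord_A(\phi)=0$.
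If $i=1$, then \eqref{eqn: key} reads
\begin{equation*}
(u-1)(u-\omega)(u-\omega^2)=sz.
\end{equation*}
Suppose that $A$ appears in $A_k$, with multiplicity $m$.
The two factors other than $u-\omega^k$ are units, and therefore
$\ord_A(u-\omega^k)=\ord_A(s)=em$.
Thus $\ord_A(\phi)$ equals $em$, $-em$, $0$ for $k=0,1,2$ respectively.
The assertion now follows from \eqref{eqn: boundary}.
\end{proof}

\subsection{Proof of Theorem \ref{thm: main}}\label{ssec: proof}

Suppose that $N\xi_p=\sum_j(Z_j,\alpha_j)$ in $\CH^p(X,1)$ with $N>0$ and constants $\alpha_j$.
This relation in the Gersten complex involves finitely many subvarieties and functions,
so it holds over a finite extension $K$ of $\C(s)$.
We take $\mathcal{X}\to T$ as above and apply $\partial$.
By \eqref{eqn: boundary dec} and Proposition \ref{prop: boundary},
the cycle $\mathcal{Z}=\sum_j\ord_o(\alpha_j)\bar{Z}_j$ on $\mathcal{X}$ satisfies
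\begin{equation*}
\mathcal{Z}|_{X_0}=Ne(A_0-A_1).
\end{equation*}
The classes of $\mathcal{Z}|_{X_y}$ in $H^{2p-2}(X_y,\Q)$, $y\in T$, form a flat section over the connected curve $T$.
By Lemma \ref{lem: nonzero}, they are all nonzero of degree $0$.

Now choose $y$ so that $(s(y),b,q)$ is generic.
By Proposition \ref{prop: Picard}, the Lefschetz $(1,1)$ theorem and (for $p=4$) the hard Lefschetz theorem,
every Hodge class in $H^{2p-2}(X_y,\Q)$ is a multiple of $g^{p-1}$.
Such a class is zero if it has degree $0$.
This contradiction proves Theorem \ref{thm: main}. \qed

\begin{remark}
The same proof shows that the indecomposable parts of $\xi_p$ and $\sigma_{\ast}\xi_p$ are linearly independent,
as in the case of $K3$ surfaces \cite{Sa}.
Indeed, $m\xi_p+n\sigma_{\ast}\xi_p$ has boundary $e(m+n\sigma_{\ast})(A_0-A_1)$.
This has degree $0$, and $m+n\sigma_{\ast}^2$ sends it to $e(m^2-mn+n^2)(A_0-A_1)$,
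whose class is nonzero unless $m=n=0$.
\end{remark}

\section{Regulators}\label{sec: regulator}

In this supplementary section we recover Theorems 5.7 and 5.10 of \cite{MS}. Let
\begin{equation*}
\nu : \CH^p(X,1)\to H^{2p-2}(X,\C)/(F^p+H^{2p-2}(X,\Z))
\end{equation*}
be the regulator map. The \textit{transcendental regulator} $\nu_{{\rm tr}}$
is obtained by dividing further by the complex span of the Hodge classes.
We use three standard properties (see \cite{KLM}, \cite{CL}).
First, $\nu$ commutes with pullback and pushforward.
Second, it varies holomorphically in families.
Third, for a $(4,1)$-cycle $\xi=\sum_j(Z_j,f_j)$ on our fourfold $X$ and a closed real $(1,1)$-form $\eta$,
the imaginary part of $\nu(\xi)\cdot[\eta]$ is a fixed nonzero multiple of $\sum_j\int_{Z_j}\log|f_j|\,\eta$.

The following relation is due to Ma and Sato (\cite{MS} Lemma 6.3). We include a proof.

\begin{lemma}\label{lem: correspondence}
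For generic $(a,b,q)$, the map $\pi_Y$ is flat and
$\xi_2=\pi_{X\ast}\pi_Y^{\ast}\pi_{Y\ast}\pi_X^{\ast}\xi_4$ in the Gersten complex.
In particular, $\xi_2$ is a cocycle.
\end{lemma}

\begin{proof}
Let $h$ be the hyperplane class of $Y$.
By Proposition \ref{prop: Picard} and \eqref{eqn: BD}, a plane in $Y$ would have class $h^2/3$
and self-intersection $1/3$. So $Y$ contains no plane.
As a cone over a cubic surface contains a plane, $Y$ has no Eckardt point.
By Lemma \ref{lem: dimension}, $\pi_Y$ is an equidimensional map of smooth varieties, hence flat.

Clearly $\pi_{Y\ast}\pi_X^{\ast}(\Gamma_i,\phi)=(\hat{C}_i,\phi)$.
The scheme $\pi_Y^{-1}(\hat{C}_i)$ has pure dimension $3$.
It maps isomorphically to $D_i$ away from the lines contained in $\Lambda_i$, that is, away from $\Gamma_i$,
and the inverse image of $\Gamma_i$ has dimension $2$.
Therefore $\pi_{X\ast}\pi_Y^{\ast}(\hat{C}_i,\phi)=(D_i,\phi)$.
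\end{proof}

\begin{theorem}[\cite{MS}]\label{thm: regulator}
For $(F,t)$ outside countably many nowhere dense analytic sets in $U$,
both $\nu_{{\rm tr}}(\xi_2)$ and $\nu_{{\rm tr}}(\xi_4)$ are non-torsion.
\end{theorem}

Since $\nu_{{\rm tr}}$ factors through the $G$-regulator of \cite{MS}, the latter is non-torsion on $\xi_2$ as well.
The proof is an analytic version of Proposition \ref{prop: boundary}.
The growth of the real regulator under degeneration was used for surfaces
by Chen--Lewis \cite{CL} and Sasaki \cite{Sas}.

\begin{proof}
The correspondence in Lemma \ref{lem: correspondence} acts on $H^6(X,\Q)$ as
\eqref{eqn: BD} composed with its transpose, which is an isomorphism.
So it suffices to treat $\xi_4$.
When $X$ has Picard number $1$, $\nu_{{\rm tr}}(\xi_4)$ is torsion if and only if
\begin{equation}\label{eqn: torsion}
\nu(\xi_4)\in F^4+H^6(X,\Q)+\C g^3.
\end{equation}
This condition makes sense on all of $U$. It does not depend on the labeling of $p_+,p_-,p_\infty$,
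since relabeling replaces $\xi_4$ by $\pm\sigma^k_{\ast}\xi_4$.
As $U$ is irreducible and $\nu$ is holomorphic,
\eqref{eqn: torsion} holds either everywhere or only on countably many nowhere dense analytic sets.
Where it holds, we have
\begin{equation}\label{eqn: real}
\int_{\Gamma_1}\log|\phi|\,\eta=\int_{\Gamma_2}\log|\phi|\,\eta
\end{equation}
for every closed real $(1,1)$-form $\eta$ with $[\eta]\cdot g^3=0$.
So we only have to violate \eqref{eqn: real} at one point of $U$.

Fix $b,q$ as in \S \ref{sec: proof}, and let $a$ run over a small disc around $0$.
Let $X_a$ be the Fano variety of $Y_{a,b,q}$; for $a\neq0$ it comes from a point of $U$ by \S \ref{ssec: normal form}.
The real primitive harmonic $(1,1)$-forms on $X_a$, for the Fubini--Study metric,
form a vector bundle over the disc (\cite{Vo} I, \S 9.3).
By Lemma \ref{lem: nonzero}, it has a continuous section $\eta_a$ with $\int_{c_0}\eta_0\ne\int_{c_1}\eta_0$.
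The right side of \eqref{eqn: real} for $\eta=\eta_a$ is bounded as $a\to0$,
because $\Gamma_2\subset\mathbb{G}(1,5)$ and $\phi$ do not depend on $a$.

The curve $\Gamma_1$ is parametrized by $[x_2,x_3,x_4]=[u^3-1,a,au]$.
Pulling back the Fubini--Study form, we see that the density of $\eta_a$ on the $u$-plane is bounded by a constant times
\begin{equation*}
\frac{|a|^2\,(9|u|^4+|2u^3+1|^2+|a|^2)}{(|u^3-1|^2+|a|^2+|au|^2)^2}.
\end{equation*}
Hence the complement of three fixed small discs around $1,\omega,\omega^2$
contributes $O(|a|^2)$ to the left side of \eqref{eqn: real}.
On the disc around $\omega^k$ we substitute $u=\omega^k+av$.
The density on the $v$-plane is then $O((1+|v|^2)^{-2})$ uniformly in $a$,
and the parametrization converges to the parametrization $[3\omega^{2k}v,1,\omega^k]$ of $c_k$.
Moreover, $\log|\phi|=\epsilon_k\log|av|+O(1)$ with $(\epsilon_0,\epsilon_1,\epsilon_2)=(1,-1,0)$.
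By dominated convergence,
\begin{equation*}
\lim_{a\to0}\frac{1}{\log|a|}\int_{\Gamma_1}\log|\phi|\,\eta_a=\int_{c_0}\eta_0-\int_{c_1}\eta_0\neq0.
\end{equation*}
Thus \eqref{eqn: real} fails for all small $a\neq0$.
\end{proof}

\end{document}
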